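\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sa}{\mathrm{sa}}

\begin{document}

\title{Brackets and energy observables on JB-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Mathematics Subject Classification}. 46L70, 17C65, 46L57, 81P10.}
\keywords{JB-algebra, dynamical correspondence, energy observability, biderivation, commuting linear map.}

\begin{abstract}
Let $A$ be a JBW-algebra. Then $A$ is the self-adjoint part of a von Neumann algebra if and only if one can assign to every inner derivation $D$, in a linear way, an element $Q(D)\in A$ that is annihilated by $D$ and is central only for $D=0$. This extends the energy observability theorem of Barnum, M\"uller and Ududec to infinite dimensions and answers a question of Niestegge. Further, a unital JB-algebra is the self-adjoint part of a C*-algebra if and only if it has a skew-symmetric biderivation from which every inner derivation arises; the commutator axiom of Alfsen and Shultz need not be assumed. Both statements follow from structure theorems for arbitrary unital JB-algebras. Examples show where their hypotheses are needed.
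\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a unital JB-algebra with product $a\circ b$, and let $L_a$ be the operator of multiplication by $a$. All derivations in this paper are bounded. The operators $[L_a,L_b]$ are derivations, and their linear span $\Inn(A)$ is the Lie algebra of \emph{inner derivations}. A \emph{bracket} on $A$ is a bilinear map $\{\cdot,\cdot\}:A\times A\to A$ such that, for every $a\in A$,
$$\psi_a=\{a,\cdot\}\ \mbox{ is a derivation}\quad\mbox{and}\quad \psi_a(a)=0.$$
In other words, it is a skew-symmetric biderivation. The Jacobi identity is not required. An \emph{energy assignment} on $A$ is a linear map $Q:\Inn(A)\to A$ such that
$$D(Q(D))=0\quad\mbox{for all $D\in\Inn(A)$.}$$
We call $Q$ \emph{faithful} if $Q(D)$ lies in the center $Z(A)$ only for $D=0$. In physical terms, the elements of $A$ are observables and the derivations generate symmetries. A bracket lets every observable generate a symmetry that conserves it, and an energy assignment attaches a conserved observable to every inner symmetry.

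We say that a JB-algebra is \emph{complex} if it is isomorphic to the self-adjoint part of a C*-algebra. Such an algebra has the bracket $a\times b=\frac i2(ab-ba)$, and
\begin{equation}\label{inner}
[L_a,L_b]x=\tfrac14[[a,b],x]=-(a\times b)\times x.
\end{equation}
Hence there is a linear map $Q$ with $D=Q(D)\times(\cdot)$ for all inner $D$, and this is a faithful energy assignment. We are interested in the converse: does the existence of a bracket, or of an energy assignment, force $A$ to be complex?

Building on Connes' notion of orientation \cite{Co}, Alfsen and Shultz \cite{AS1,AS2} proved that $A$ is complex if and only if it has a \emph{dynamical correspondence}, that is, a bracket which in addition satisfies
\begin{equation}\label{AS}
[\psi_a,\psi_b]=-[L_a,L_b]\quad\mbox{for all $a,b\in A$.}
\end{equation}
The condition $\psi_a(a)=0$ is a form of Noether's theorem, whereas the status of \eqref{AS} has been less clear; see \cite{Ni}, and \cite{Ba} for an interpretation through statistical mechanics. Barnum, M\"uller and Ududec \cite[Theorem 31]{BMU} avoided \eqref{AS} by introducing energy assignments, and showed that these single out the complex matrix algebras among the finite dimensional simple JB-algebras. The two notions are compared in \cite{BH}. Niestegge \cite[Sect.\,6]{Ni} pointed out that the methods of \cite{BMU} fail in infinite dimensions, and left open whether the result remains true there. We answer this question.

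Some terminology is needed to state the results. The facts used with it are standard and can be found in \cite[Chapters 3--7]{HS} and \cite[Chapters 1--5]{AS2}. The bidual $A^{**}$ is a JBW-algebra, so its product is separately weak* continuous. By a \emph{representation} of $A$ we mean a homomorphism $\pi:A\to N$ with weak* dense range in a JBW-factor $N$ of type I. We identify $N$ with $c\circ A^{**}$ and $\pi$ with $a\mapsto c\circ a$, where $c$ is a central projection of $A^{**}$. Every pure state of $A$ vanishes on the kernel of some representation, and so representations separate points. The factors of type I are:
\begin{itemize}
\item $\R$ and the Albert algebra $H_3(\mathbb O)$;
\item the spin factors $\R1\oplus V$, where $V$ is a real Hilbert space of dimension at least $2$ and $v\circ w=\langle v,w\rangle1$ for $v,w\in V$;
\item the algebras $B(H)_\sa$, where $H$ is a real, complex or quaternionic Hilbert space of dimension at least $3$.
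\end{itemize}
A spin factor will be called \emph{large} if $\dim V\ge4$. A bracket on a factor $N$ of type I is \emph{standard} if it is zero, or if $N$ can be identified with $B(H)_\sa$, $H$ complex, so that $\{a,b\}=h\,a\times b$ for some $h>0$. Every real multiple of $\times$ is standard, because transposition is an automorphism of $B(H)_\sa$ that changes the sign of $\times$.

Sect.\,2 deals with brackets. A bracket on $A$ induces one in each representation, and we call it \emph{regular} if all the induced brackets are standard. Only representations onto large spin factors can prevent this. Theorem \ref{ideal} says that the values of a regular bracket lie in a complex ideal. It follows that \eqref{AS} can be replaced by the requirement that every inner derivation is some $\psi_a$, and, in the absence of large spin factors, by mere nondegeneracy (Corollary \ref{cstar}).

Sect.\,3 deals with energy assignments. Theorem \ref{main} says that, modulo maps into the center, they correspond exactly to the regular brackets. No continuity is assumed, and there are no exceptions. Consequently, the theorem of Barnum, M\"uller and Ududec holds for all JBW-algebras (Corollary \ref{jbw}) and for all simple unital JB-algebras (Corollary \ref{jb}). For general JB-algebras it needs a stronger form of faithfulness, as Example \ref{last} shows.

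We add a word on the origin of the tools. A bracket makes $A$ into a noncommutative Jordan algebra, and Lemma \ref{factor} is in substance McCrimmon's coordinatization theorem for such algebras \cite{Mc}; see also the classification of noncommutative JB*-factors in \cite{Bra,PPR}. We include a short proof because we need the computation again. An energy assignment is a commuting linear map from a Lie algebra into a module, and we use the description of such maps by Bre\v sar and Zhao \cite{BZ}. Commuting maps on an algebra already known to be a von Neumann algebra were described in \cite{Bre}. In our situation the associative product is what has to be found.

\section{Brackets}

We first look at a single factor. For a unital real $*$-algebra $R$, let $H_n(R)$ be the Jordan algebra of hermitian $n\times n$ matrices over $R$. Write $e_{ij}$ for the matrix units, $e_i=e_{ii}$, and $x[ij]=xe_{ij}+x^*e_{ji}$ for $i\ne j$. Then
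\begin{equation}\label{rule}
2\,x[ij]\circ y[jk]=(xy)[ik]\quad\mbox{for distinct $i,j,k$.}
\end{equation}
If $\dim H\ge3$, then $B(H)_\sa=H_n(R)$ with $n\ge3$: we take for $R$ the scalars if $\dim H<\infty$, and we take $n=3$ and $R\cong B(H)$ otherwise. The center of $R$ is $\C$ if $H$ is complex and $\R$ in the other two cases.

\begin{lemma}\label{factor}
Let $N$ be a factor of type I which is not a large spin factor. Then every bracket on $N$ is standard.
\end{lemma}

\begin{proof}
The case $N=\R$ is trivial. The derivations of a spin factor $\R1\oplus V$ are the bounded skew operators on $V$, extended by $1\mapsto0$. Thus its brackets correspond to the bounded alternating trilinear forms $\langle\{u,v\},w\rangle$ on $V$. They are zero if $\dim V=2$. If $\dim V=3$, then $N=H_2(\C)$ and they are the multiples of $\times$.

Now let $N=H_n(R)$, $n\ge 3$, with $R$ as above or $R=\mathbb O$, and let $N_{ij}$ be the Peirce spaces of $e_1,\dots,e_n$. For a projection $p$ we have
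$$\psi_p(x)=\{p\circ p,x\}=2p\circ\psi_p(x).$$
Also, $\psi_p$ commutes with $L_p$ since $\psi_p(p)=0$. Therefore $\psi_p$ vanishes on the eigenspaces of $L_p$ for the eigenvalues $0$ and $1$. In particular, $\psi_{e_i}$ annihilates every $e_j$, so it preserves every $N_{jk}$, and it is zero on $N_{jk}$ unless exactly one of $j,k$ equals $i$. For $i\ne j$ define $T_{ij}:R\to R$ by
$$\{e_i,x[ij]\}=T_{ij}(x)[ij].$$
As $\psi_{e_i+e_j}$ vanishes on $N_{ij}$, we have $\{e_j,x[ij]\}=-T_{ij}(x)[ij]$. Applying $\psi_{e_i}$ and $\psi_{e_k}$ to \eqref{rule}, we find that
\begin{equation}\label{T}
T_{ik}(xy)=T_{ij}(x)y=xT_{jk}(y)\quad\mbox{for distinct $i,j,k$.}
\end{equation}
Taking $y=1$ and then $x=1$, we see that all the maps $T_{ij}$ coincide, and that $T_{ij}(x)=cx=xc$ for a fixed $c\in R$. From $1[ij]=1[ji]$ we get $c[ji]=-c[ij]$, that is, $c^*=-c$. So $c=0$, unless $N=B(H)_\sa$ with $H$ complex, in which case $c\in i\R$.

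Thus $c[a,b]$ is a standard bracket, and it agrees with $\{a,b\}$ when $a=e_i$. Subtracting it, we may assume that $\psi_{e_i}=0$ for all $i$, and we have to show that the bracket is zero. Every $\psi_a$ now annihilates every $e_i$, and hence preserves the Peirce spaces. By skew-symmetry,
$$\{N_{ij},N_{kl}\}\subseteq N_{ij}\cap N_{kl}=0\quad\mbox{if $N_{ij}\ne N_{kl}$.}$$
But each Peirce space lies in the subalgebra generated by the others. This follows from \eqref{rule} and from $\alpha e_i=\alpha[ij]\circ1[ij]-\alpha e_j$ for $\alpha=\alpha^*$. Hence $\psi_a=0$ for all $a\in N_{ij}$ and all $i,j$.
\end{proof}

Large spin factors have many brackets, but none of these produces all inner derivations. For $v,w\in V$ put $v\wedge w=[L_v,L_w]$, so that
$$(v\wedge w)x=\langle w,x\rangle v-\langle v,x\rangle w\quad\mbox{for $x\in V$.}$$

\begin{lemma}\label{spin}
If a spin factor $\R1\oplus V$ has a bracket such that every $v\wedge w$ is of the form $\psi_a$, then $\dim V=3$.
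\end{lemma}

\begin{proof}
Note that $\psi_1=0$. Take orthonormal $v,w$, and $u\in V$ with $\psi_u=v\wedge w$. Then $u\ne0$, and $\psi_u(u)=0$ shows that $u$ is orthogonal to $v$ and $w$. Suppose there is a unit vector $x$ orthogonal to $u,v,w$, and choose $u'$ with $\psi_{u'}=x\wedge u$. Then
$$\|u\|^2x=\psi_{u'}(u)=-\psi_u(u')\in\R v+\R w,$$
which is impossible.
\end{proof}

\begin{lemma}\label{ext}
Let $\pi:A\to N$ be a representation. For every bracket on $A$ there is a unique bracket on $N$ such that $\pi(\{a,b\})=\{\pi(a),\pi(b)\}$ for all $a,b\in A$.
\end{lemma}

\begin{proof}
A derivation $D$ of a JBW-algebra is weak* continuous. Indeed, the automorphisms $e^{tD}$ are normal, and $D$ is the norm limit of $(e^{tD}-1)/t$. Hence brackets on $N$ are separately weak* continuous, which gives uniqueness.

A bracket on $A$ is separately norm continuous, and therefore bounded. Each $\psi_a^{**}$ is a derivation of $A^{**}$. For $y\in A^{**}$, extend $a\mapsto\psi_a^{**}(y)$ to a weak* continuous map $x\mapsto\{x,y\}$ on $A^{**}$. For fixed $x$, the map $\{x,\cdot\}$ is a pointwise weak* limit of a bounded net of derivations. It is thus a derivation, and so it is weak* continuous. Skew-symmetry now passes from $A$ to $A^{**}$. Finally, a derivation $D$ annihilates every central projection $c$, since $Dc=2c\circ Dc$ and $L_c$ is idempotent. Hence $c\circ\{x,y\}=\{c\circ x,c\circ y\}$, and we can restrict the bracket to $N=c\circ A^{**}$.
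\end{proof}

By Lemma \ref{factor}, every bracket on $A$ is regular if $A$ has no representation in a large spin factor. A regular bracket satisfies the Jacobi identity, and in each representation $\pi$ it satisfies $[\psi_a,\psi_b]=-h_\pi^2[L_a,L_b]$ for some $h_\pi\ge0$. So for regular brackets the role of \eqref{AS} is to normalize the numbers $h_\pi$. These numbers need not be bounded away from $0$, and the issue is to divide by them without leaving $A$.

For this we use the Jordan polynomial
$$s(a,b)=\tfrac14\big(U_a(b^2)+U_b(a^2)\big)-\tfrac12\,a\circ U_b(a),$$
where $U_a=2L_a^2-L_{a^2}$. It vanishes in associative algebras, and in a complex algebra
\begin{equation}\label{square}
s(a,b)=-\tfrac14[a,b]^2=(a\times b)^2.
\end{equation}
Given a bracket, let $\Pi_0$ be the set of representations $\pi:A\to N$ such that $\dim N>1$ and the induced bracket on $N$ is zero. We call the bracket \emph{nondegenerate} if $\Pi_0$ is empty.

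\begin{theorem}\label{ideal}
Let $A$ be a unital JB-algebra with a regular bracket. Then the closed ideal $J=\bigcap_{\pi\in\Pi_0}\ker\pi$ contains all values of the bracket and is complex. In particular, $A$ is complex if the bracket is nondegenerate.
\end{theorem}

\begin{proof}
The first assertion is clear. For $\pi\notin\Pi_0$, identify the target of $\pi$ with $B(H_\pi)_\sa$ so that the induced bracket is $h_\pi\times$ with $h_\pi>0$. (If the target is $\R$, take $H_\pi=\C$ and $h_\pi=1$.) The direct sum $\sigma$ of these representations is injective on $J$, and hence isometric on $J$. Since $xy=x\circ y-i\,x\times y$, it is enough to prove that $\sigma(J)$ is closed under $\times$. For then $\sigma(J)+i\sigma(J)$ is a C*-algebra.

Let $a,b\in J$, and put $t=\{a,b\}$ and $s=s(a,b)$. Both elements are annihilated by every $\pi\in\Pi_0$. For $\pi\notin\Pi_0$, by \eqref{square},
\begin{equation}\label{ts}
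\pi(t)=h_\pi k_\pi,\quad \pi(s)=k_\pi^2,\quad\mbox{where $k_\pi=\pi(a)\times\pi(b)$.}
\end{equation}
Let $C$ be the closed subalgebra generated by $1,s,t$. Its image in each representation is associative. So $C$ is associative, and we may identify it with the algebra of real continuous functions on a compact space $X$.

Evaluation at a point $\xi\in X$ is a pure state of $C$, and it extends to a pure state of $A$. Hence it vanishes on $C\cap\ker\pi$ for some representation $\pi$. It follows that either $t(\xi)=s(\xi)=0$, or $t(\xi)^2=h_\pi^2s(\xi)$ with $h_\pi>0$. Thus $s\ge0$, and the functions $s$ and $t$ have the same zeros. Consequently,
$$k=\operatorname{sgn}(t)\sqrt s$$
is continuous on $X$, that is, $k\in C$. From $k^2=s$ we see that $k\in J$.

Let $\pi\notin\Pi_0$. The ideal $C\cap\ker\pi$ consists of the functions vanishing on some closed set $X_\pi\subseteq X$. By \eqref{ts} we have $t^2=h_\pi^2s$ on $X_\pi$, and therefore $t=h_\pi k$ on $X_\pi$. This means that $\pi(k)=k_\pi$. Hence $\sigma(a)\times\sigma(b)=\sigma(k)\in\sigma(J)$.
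\end{proof}

\begin{corollary}\label{cstar}
For a unital JB-algebra $A$ the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] $A$ is complex.
\item[{\rm (b)}] $A$ has a bracket such that every inner derivation is of the form $\psi_a$.
\item[{\rm (c)}] $A$ has a nondegenerate bracket, and no representation in a large spin factor.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{inner}, (a) implies (b). By Lemma \ref{factor} and Theorem \ref{ideal}, (c) implies (a). Assume (b), and let $\pi:A\to N$ be a representation. Each $[L_{\pi(a)},L_{\pi(b)}]$ agrees with some $\psi_{\pi(d)}$ on $\pi(A)$, and hence on $N$. If the induced bracket is zero, it follows that $N$ is associative, so $N=\R$. If $N$ is a spin factor, then it is reflexive, so the norm closed and weak* dense subspace $\pi(A)$ equals $N$. By Lemma \ref{spin}, $N$ is not large.
\end{proof}

\begin{corollary}\label{split}
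Let $A$ be a JBW-algebra with a regular bracket. Then there is a central projection $z$ such that $z\circ A$ is isomorphic to the self-adjoint part of a von Neumann algebra and the bracket vanishes on $(1-z)\circ A$.
\end{corollary}

\begin{proof}
Let $J\cong\mathcal B_\sa$ be the ideal from Theorem \ref{ideal}, where $\mathcal B$ is a C*-algebra. The weak* closure of $J$ is $z\circ A$ for a central projection $z$. The inclusion of $J$ extends to a normal homomorphism of $J^{**}\cong(\mathcal B^{**})_\sa$ onto $z\circ A$. Hence $z\circ A$ is isomorphic to the self-adjoint part of a direct summand of $\mathcal B^{**}$. The bracket of two elements of $(1-z)\circ A$ lies both in $(1-z)\circ A$ and in $J$, so it is zero.
\end{proof}

The next two examples show that neither half of condition (c) in Corollary \ref{cstar} can be omitted.

\begin{example}
Let $V$ be the Lie algebra $\mathfrak{su}(n)$, $n\ge3$, or the Lie algebra of skew-adjoint Hilbert--Schmidt operators on an infinite dimensional complex Hilbert space. Give it the inner product $-\operatorname{tr}(vw)$. Then
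$$\{\lambda1+v,\mu1+w\}=vw-wv$$
is a bracket on the spin factor $\R1\oplus V$. It satisfies the Jacobi identity, and $\psi_a=0$ only for $a\in\R1$. Nevertheless, this spin factor is large, and so it is not complex.\qed
\end{example}

\begin{example}\label{twist}
Let $n\ge3$, and let $A$ be the familiar algebra of continuous functions $f:[0,1]\to H_n(\C)$ such that $f(1)$ is the transpose of $f(0)$. By Lemmas \ref{factor} and \ref{ext}, applied to the point evaluations, the brackets on $A$ are the maps
$$\{f,g\}(t)=h(t)\,f(t)\times g(t),$$
where $h$ is a real continuous function with $h(1)=-h(0)$. Such a function has a zero. So no bracket on $A$ is nondegenerate, and $A$ is not complex. On the other hand, for $h(t)=1-2t$ we have $\psi_f=0$ only if $f$ is central.\qed
\end{example}

\section{Energy assignments}

Linearization shows that every energy assignment satisfies
\begin{equation}\label{pol}
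D(Q(D'))=-D'(Q(D))\quad\mbox{for all $D,D'\in\Inn(A)$.}
\end{equation}
We do not assume that $Q$ is continuous. The following estimate will supply the continuity that we need. For an element $x$ of a JB-algebra, put
$$|x|=\sup\big\{\|[L_a,L_b]x\| \,:\, \|a\|\le1,\ \|b\|\le1\big\}.$$

\begin{lemma}\label{dist}
If $N$ is a factor of type I, then $\operatorname{dist}(x,\R1)\le|x|$ for all $x\in N$.
\end{lemma}

\begin{proof}
Let $u\in N$ satisfy $u^2=1$. Then $U_u=2L_u^2-1$ is an isometric automorphism of order at most $2$, and $L_u^3=L_u$. Put $y=\frac12(x-U_ux)$ and $D=[L_u,L_y]$. As $U_uy=-y$, we have $u\circ y=0$ and $U_uD=-DU_u$. Hence
$$u\circ y^2=Dy=\tfrac12(Dx+U_uDx).$$
Since $U_u(y^2)=y^2$, we also have $y^2=u\circ(u\circ y^2)$. Therefore
$$\|y\|^2\le\|u\circ y^2\|\le\|Dx\|\le\|y\|\,|x|,$$
and so $\|x-U_ux\|\le2|x|$.

Let $m$ and $M$ be the least and the greatest point of the spectrum of $x$, and let $\varepsilon>0$. Choose minimal projections $p$ and $q$ below the spectral projections of $x$ for $[M-\varepsilon,M]$ and $[m,m+\varepsilon]$, respectively. Then $U_px=\lambda p$ and $U_qx=\mu q$ with $\lambda\ge M-\varepsilon$ and $\mu\le m+\varepsilon$. Any two minimal projections of a factor are exchanged by a symmetry, so we can choose $u$ with $U_uq=p$. Then $U_p(x-U_ux)=(\lambda-\mu)p$, which gives $M-m-2\varepsilon\le2|x|$. Since $\operatorname{dist}(x,\R1)=(M-m)/2$, the lemma follows.
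\end{proof}

For $x\in A$, the value of $|x|$ is the same in $A$ and in $A^{**}$, because the unit ball of $A$ is weak* dense in that of $A^{**}$. Thus $|\pi(x)|\le|x|$ for every representation $\pi$. It follows that $x$ is central if and only if it is annihilated by $\Inn(A)$, and if and only if it is a scalar in every representation.

The proof of the next lemma relies on a theorem of Bre\v sar and Zhao \cite[Theorem 3.2]{BZ}: \emph{Let $\mathfrak g$ be a Lie algebra over a field of characteristic not $2$, and let $E$ be a $\mathfrak g$-module in which no nonzero element is annihilated by $[\mathfrak g,\mathfrak g]$. Then every linear map $f:\mathfrak g\to E$ with $x\cdot f(x)=0$ for all $x\in\mathfrak g$ is a homomorphism of $\mathfrak g$-modules.} We write $\equiv$ for congruence modulo $\R1$.

\begin{lemma}\label{qfactor}
Let $Q$ be an energy assignment on a factor $N$ of type I. Then there is a standard bracket on $N$ such that $Q([L_a,L_b])\equiv\{a,b\}$ for all $a,b\in N$.
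\end{lemma}

\begin{proof}
For $N=\R$ there is nothing to prove. If $N=H_3(\mathbb O)$, then $\Inn(N)$ is a simple Lie algebra of dimension $52$ and $N/\R1$ is a simple module of dimension $26$. By the theorem just quoted, $Q$ induces a module homomorphism between them. This must be zero, so $Q\equiv0$.

Let $N=\R1\oplus V$ be a spin factor. We may assume that $Q$ takes values in $V$. For orthonormal $v,w$, the vector $Q(v\wedge w)$ is orthogonal to $v$ and $w$. If $\dim V=2$, it is zero. If $\dim V=3$, it is a multiple of $v\times w$. Since in this case every inner derivation is a multiple of some $v\wedge w$, linearity forces the multiple to be constant. Let $\dim V\ge4$, and extend $v,w$ to an orthonormal set $v,w,x,y$. For $D=v\wedge w$ and $D'=x\wedge y$, the two sides of \eqref{pol} lie in orthogonal planes, so both are zero. Hence $Q(v\wedge w)$ is orthogonal to $x$. As $x$ is an arbitrary unit vector orthogonal to $v$ and $w$, we get $Q=0$.

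It remains to treat $N=B(H)_\sa=H_n(R)$, $n\ge3$. The inner derivations are the maps $\ad X$, where $X$ lies in the span of the commutators of elements of $N$. We abbreviate $Q(\ad X)$ to $Q(X)$. This span contains the matrices
$$X_{ij}(x)=\big[e_i,x[ij]\big]=xe_{ij}-x^*e_{ji}\qquad(i\ne j,\ x\in R).$$
For distinct $i,j,k$ they satisfy
\begin{equation}\label{XX}
X_{ij}(x)X_{jk}(y)=xye_{ik},\qquad [X_{ij}(x),X_{jk}(y)]=X_{ik}(xy).
\end{equation}
We observe that
\begin{equation}\label{scalar}
\mbox{if $a\in N$ and $[X_{ij}(x),a]\equiv0$ for all $i,j,x$, then $a\equiv0$.}
\end{equation}
Indeed, these commutators have a zero diagonal entry in position $k\ne i,j$, so they are zero, and by \eqref{XX} the matrix $a$ is central in $M_n(R)$. By \eqref{XX} and \eqref{scalar}, the Bre\v sar--Zhao theorem applies to the module $N/\R1$. It gives
\begin{equation}\label{equi}
Q([X,Y])\equiv[X,Q(Y)]=[Q(X),Y].
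\end{equation}

We claim that $q=Q(X_{ij}(x))$ lies in $\R1+N_{ij}$. Take $k\ne i,j$, and put $S=X_{jk}(1)$ and $p=e_j+e_k=-S^2$. We have $(\ad S)^2X_{ij}(x)=-X_{ij}(x)$, so \eqref{equi} shows that $q+(\ad S)^2q=\lambda1$ for some $\lambda\in\R$. The operator $(\ad S)^2$ is $0$ on the $0$-eigenspace of $L_p$ and $-1$ on the $\frac12$-eigenspace. On the $1$-eigenspace it is $y\mapsto-2y-2SyS$, which is diagonalizable with eigenvalues in $\{0,-4\}$. Hence $q-\lambda1$ lies in the $\frac12$-eigenspace of $L_{e_j+e_k}$. Since $X_{ij}(x)=-X_{ji}(x^*)$, the same is true for $e_i+e_k$.

Thus the diagonal of $q$ is a real scalar. Moreover, an off-diagonal entry $q_{lm}$ can be nonzero only if $\{l,m\}$ meets each of $\{i,k\}$ and $\{j,k\}$ in exactly one element. This forces $\{l,m\}$ to be equal to $\{i,j\}$ or disjoint from it. In the second case put $y=q_{lm}$. As $X_{lm}(y)$ commutes with $X_{ij}(x)$, we have $[X_{lm}(y),q]\equiv0$ by \eqref{equi}. The $(i,i)$ entry of this commutator is $0$ and its $(l,l)$ entry is $2yy^*$. So $y=0$, and the claim is proved.

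We can therefore write $Q(X_{ij}(x))\equiv T_{ij}(x)[ij]$. Applying \eqref{equi} to the second formula in \eqref{XX}, we see that the maps $T_{ij}$ satisfy \eqref{T}. As before, $T_{ij}(x)=cx$ for a central $c\in R$, and $X_{ji}(1)=-X_{ij}(1)$ gives $c^*=-c$. Hence $Q(X)\equiv cX$ whenever $X=X_{ij}(x)$. For such $X$ and any $Y$ in the span of the commutators, we have $cY\in N$ and
$$[X,Q(Y)]=[Q(X),Y]=[X,cY].$$
By \eqref{scalar}, $Q(Y)\equiv cY$. Thus $Q([L_a,L_b])\equiv\frac14c[a,b]$. This is a standard bracket, since $c\in i\R$ if $H$ is complex and $c=0$ otherwise.
\end{proof}

\begin{lemma}\label{descent}
Let $Q$ be an energy assignment on $A$. For every representation $\pi:A\to N$ there is a standard bracket $\{\cdot,\cdot\}_\pi$ on $N$ such that
$$\pi\big(Q([L_a,L_b])\big)\equiv\{\pi(a),\pi(b)\}_\pi\quad\mbox{for all $a,b\in A$.}$$
The constants $h_\pi$ of the nonzero brackets among these are bounded above.
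\end{lemma}

\begin{proof}
Put $q(a,b)=Q([L_a,L_b])$. By \eqref{pol},
\begin{equation}\label{four}
[L_a,L_b]q(x,y)=-[L_x,L_y]q(a,b).
\end{equation}
The left side is continuous in $a$ and $b$, and the right side in $x$ and $y$. So this multilinear map is separately continuous, and hence bounded. That is, $|q(a,b)|\le\kappa\|a\|\|b\|$ for some constant $\kappa$. By Lemma \ref{dist}, the bilinear map $\bar q(a,b)=\pi(q(a,b))+\R1$ from $A\times A$ to the dual Banach space $N/\R1$ has norm at most $\kappa$.

Extend $\bar q$ by weak* continuity, first in the second variable and then in the first. We obtain a bilinear map on $A^{**}\times A^{**}$ of norm at most $\kappa$. It is weak* continuous in the first variable, and also in the second when the first lies in $A$. Denote the normal extension $A^{**}\to N$ of $\pi$ by $\pi$ again. Inner derivations of $N$ induce weak* continuous maps $N/\R1\to N$. Passing to the limit in \eqref{four} successively in $b,a,y,x$, we get
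$$[L_{\pi(a)},L_{\pi(b)}]\bar q(x,y)=-[L_{\pi(x)},L_{\pi(y)}]\bar q(a,b)\quad\mbox{for all $a,b,x,y\in A^{**}$.}$$
If $\sum_r[L_{\pi(a_r)},L_{\pi(b_r)}]=0$, it follows that $\sum_r\bar q(a_r,b_r)$ is annihilated by $\Inn(N)$, and so it is zero by Lemma \ref{dist}. Hence $[L_{\pi(a)},L_{\pi(b)}]\mapsto\bar q(a,b)$ defines a linear map $\Inn(N)\to N/\R1$. By the last displayed identity, any linear lifting of it to $N$ is an energy assignment. Lemma \ref{qfactor} now provides the bracket $\{\cdot,\cdot\}_\pi$.

If this bracket is nonzero, take for $a,b\in N$ two different Pauli matrices in a $2\times2$ corner. They have norm $1$, and $a\times b$ has both $1$ and $-1$ as eigenvalues. Therefore $h_\pi\le\operatorname{dist}(\{a,b\}_\pi,\R1)\le\kappa$.
\end{proof}

We now assemble these brackets into a bracket on $A$. The difficulty is that $Q$ determines them only up to a scalar in each representation.

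\begin{theorem}\label{main}
Let $A$ be a unital JB-algebra. For every energy assignment $Q$ on $A$ there is a unique regular bracket on $A$ such that
\begin{equation}\label{corr}
Q([L_a,L_b])-\{a,b\}\in Z(A)\quad\mbox{for all $a,b\in A$.}
\end{equation}
Every regular bracket arises in this way.
\end{theorem}

\begin{proof}
Regard $A$ as a closed subalgebra of the $\ell^\infty$-sum $B$ of the targets of all its representations. By Lemma \ref{descent}, the brackets $\{\cdot,\cdot\}_\pi$ define a bracket on $B$, and $Q([L_a,L_b])-\{a,b\}$ is central in $B$ for $a,b\in A$. To prove existence, we only have to show that $t=\{a,b\}$ lies in $A$ for all $a,b\in A$.

Since $t$ differs from an element of $A$ by a central element of $B$,
\begin{equation}\label{keep}
[L_t,L_x]y\in A\quad\mbox{for all $x,y\in A$.}
\end{equation}
On the other hand, \eqref{inner} shows that a standard bracket satisfies
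$$[L_{\{a,b\}},L_x]y=\{[L_a,L_b]x,y\}.$$
As $a$ and $b$ are arbitrary, the subalgebra $K=\{w\in A:\{w,A\}\subseteq A\}$ contains $Dx$ for all $D\in\Inn(A)$ and $x\in A$.

Now fix $a$ and $b$, and consider the closed subspace
$$I=\{e\in A:e\circ t\in A\}.$$
It is an ideal of $A$, by \eqref{keep} and the identity
$$t\circ(x\circ e)=x\circ(t\circ e)+[L_t,L_x]e.$$
Let $D\in\Inn(A)$, $x\in A$, $w=Dx$ and $e=Dw$. Then $K$ contains both $e$ and $e\circ b=D(w\circ b)-w\circ Db$. Hence
$$e\circ t=\{a,e\circ b\}-\{a,e\}\circ b\in A,$$
that is, $D^2x\in I$. So every inner derivation $D$ of the JB-algebra $A/I$ satisfies $D^2=0$. From $0=D^2(x^2)=2(Dx)^2$ we then get $D=0$. Thus $A/I$ is associative, and $s=s(a,b)$ lies in $I$.

It follows that $e_\varepsilon=s^2\circ(\varepsilon1+s^2)^{-1}$ lies in $I$ for every $\varepsilon>0$, so that $e_\varepsilon\circ t\in A$. Consider the component of $t-e_\varepsilon\circ t$ at $\pi$. It is zero if $\{\cdot,\cdot\}_\pi=0$. Otherwise, by \eqref{square}, it equals
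$$h_\pi\,\varepsilon k(\varepsilon+k^4)^{-1},\quad\mbox{where $k=\pi(a)\times\pi(b)$,}$$
and its norm is at most $h_\pi\varepsilon^{1/4}$. As the numbers $h_\pi$ are bounded, $e_\varepsilon\circ t\to t$ in norm as $\varepsilon\to0$. Hence $t\in A$. The resulting bracket on $A$ induces the brackets $\{\cdot,\cdot\}_\pi$, so it is regular, and it satisfies \eqref{corr}.

The difference of two brackets satisfying \eqref{corr} is a bracket with scalar values in every representation. In a representation, $\{a^2,b\}=2\{a,b\}\circ a$ shows that $\{a,b\}=0$ unless $a$ is a scalar, and for scalar $a$ this holds anyway. This proves uniqueness.

Finally, take a regular bracket. For $D=\sum_r[L_{a_r},L_{b_r}]$, put $d=\sum_r\{a_r,b_r\}$. In a representation where the bracket is nonzero, $d=h_\pi k$ and $D=-k\times(\cdot)$ for some $k$, by \eqref{inner}. In the other representations $d=0$. Hence $Dd=0$, and $d$ is central if $D=0$. So $D\mapsto d+Z(A)$ is well defined, and any linear lifting of this map to $A$ is an energy assignment satisfying \eqref{corr}.
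\end{proof}

This yields the answer to Niestegge's question.

\begin{corollary}\label{jbw}
A JBW-algebra $A$ has a faithful energy assignment if and only if it is isomorphic to the self-adjoint part of a von Neumann algebra. If $A$ is a factor, then an energy assignment with a single non-scalar value is enough for this conclusion.
\end{corollary}

\begin{proof}
The ``if'' part was noted in the introduction. Let $Q$ be an energy assignment. Take its bracket from Theorem \ref{main}, and the projection $z$ from Corollary \ref{split}. For $a,b\in(1-z)\circ A$, the element $Q([L_a,L_b])$ is central by \eqref{corr}. If $Q$ is faithful, then $[L_a,L_b]=0$. So $(1-z)\circ A$ is associative, and it is the self-adjoint part of an abelian von Neumann algebra. If $A$ is a factor and $Q$ has a non-scalar value, then the bracket is nonzero, and hence $z=1$.
\end{proof}

\begin{corollary}\label{jb}
A unital JB-algebra $A$ is complex if and only if it has an energy assignment $Q$ such that $\pi Q$ has a non-scalar value for every representation $\pi:A\to N$ with $\dim N>1$. In particular, a simple unital JB-algebra is complex if it has an energy assignment with a non-central value.
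\end{corollary}

\begin{proof}
By \eqref{corr}, the condition on $Q$ says that its bracket is nondegenerate. So sufficiency follows from Theorem \ref{ideal}. If $A$ is complex, then $\times$ is regular and nondegenerate by the proof of Corollary \ref{cstar}, and Theorem \ref{main} gives the required $Q$. If $A$ is simple and $Q$ has a non-central value, then the ideal $J$ of Theorem \ref{ideal} is nonzero, so $J=A$.
\end{proof}

Faithfulness alone is not enough for general JB-algebras.

\begin{example}\label{last}
Let $A$ be the algebra from Example \ref{twist}. Every inner derivation of $A$ is $\ad X$ for a unique continuous function $X$ with values in $\mathfrak{su}(n)$, and $X(1)$ is the transpose of $-X(0)$. Therefore
$$Q(\ad X)(t)=(1-2t)\,iX(t)$$
defines an energy assignment on $A$. If $Q(\ad X)$ is central, then $X(t)=0$ for $t\ne\frac12$, and so $X=0$. Thus $Q$ is faithful, although $A$ is not complex.\qed
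\end{example}

An assignment defined on a Lie algebra of derivations that contains $\Inn(A)$ can be restricted to $\Inn(A)$. So the results above apply to every such Lie algebra, and in particular to that of all derivations. In finite dimensions, \cite{BMU} also allows smaller symmetry groups, provided that they act transitively on frames of pure states of each given size. We have not considered such groups here, and we do not know for which of them Corollary \ref{jbw} remains true in infinite dimensions.

\end{document}
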